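# Persuasion by Track Record

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender chooses an experiment in secret. The receiver sees only his own message and the states and messages of finitely many other cases. We show that, in generic finite environments, the sender's best equilibrium payoff converges to her Bayesian persuasion value as this record grows. Every obedient outcome that she strictly prefers to babbling is a limit of equilibrium outcomes. The equilibria are exact and use no behavioral types, mediator, or public randomness. Pure strategies can fall short at every record length, so the sender randomizes over languages that become unintelligible if she misuses them. If her preferences are state independent, a record of messages alone suffices.

## 1. The Setup

In the Bayesian persuasion model of Kamenica and Gentzkow (2011), hereafter KG, a sender (S, she) commits to an experiment, and a receiver (R, he) knows which one she chose. Lipnowski, Ravid, and Shishkin (2024), hereafter LRS, show that the resulting value generically survives both unfavorable tie-breaking and a small chance that S tampers with the result. They retain the assumption that R observes the experiment. Yet employers do not observe grading policies, and investors do not observe rating standards. The usual defense of the assumption is that R can learn the experiment from S's track record. This paper asks whether that defense is valid.

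To find out, we change one feature of KG's game. S privately chooses an experiment, which is applied independently to $n$ cases. One case is *live*: R sees its message and must act on it. The other $n-1$ cases form the *record*, and R sees their states and messages. When $n=1$, the game is cheap talk.

One might expect a long record to replace observation by the law of large numbers. Bagwell (1995) identified the flaw in this reasoning. If R expects a particular experiment, he attributes any record it can generate to chance, however unlikely that record is. So S can distort the probabilities in her experiment without changing what R believes a message means. The problem is pervasive, because generically commitment is valuable only when the optimal experiment is random (Kamenica and Lin, 2025).

For example, suppose a defendant is guilty ($\theta=1$) with probability $1/8$ and otherwise innocent ($\theta=0$). A judge can acquit ($a=0$), sentence leniently ($a=1/3$), or sentence harshly ($a=1$). His payoffs from these actions are $0$, $\theta-2/5$, and $2\theta-9/10$, so he switches actions at the beliefs $2/5$ and $1/2$. The prosecutor's payoff is $a$. If her experiment is observed, she obtains $1/4$. If it is hidden, no equilibrium in which she picks a single experiment gives her more than $1/8$, whatever the length of the record.

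Our main result is that the commitment value can nevertheless be recovered. In every generic finite environment, S's best equilibrium payoff converges to her KG value as $n$ grows. S randomizes over what her messages mean, and she embeds the key to their meaning in the messages themselves. A record of honestly generated messages is just rich enough to yield the key. If S distorts her probabilities, R does not conclude that she has cheated. He can no longer understand her.

Our second result removes all verification. If S's preferences are state independent, the same conclusion holds when R sees only the messages sent in other cases.

**Related literature.** Van Damme and Hurkens (1997) and Güth, Kirchsteiger, and Ritzberger (1998) answer Bagwell for generic finite games, in which some mixed equilibrium approximates the commitment outcome as noise vanishes. Their results do not cover persuasion. S has a continuum of experiments, and no fixed record distinguishes nearby ones.

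Existing foundations for commitment in persuasion add an ingredient to the record. Best and Quigley (2024) show that a complete public history generally fails to deliver the KG value, whereas suitably designed summary statistics succeed. They also study an external cryptographic randomization device. Fudenberg and Levine (1992) and Mathevet, Pearce, and Stacchetti (2022) use behavioral types, and Pei (2023) uses privately known lying costs. Lin and Liu (2024) let R observe the exact distribution of messages, which suffices under state-independent preferences. Theorem 2 obtains that conclusion from a finite sample. It contrasts with Kuvalekar, Lipnowski, and Ramos (2022), who find that repeated interaction without feedback cannot restore commitment.

Two recent papers let R learn from samples. In Probine, Karabag, and Topcu (2025), he responds to an empirical estimate rather than an equilibrium belief. In Zhang and Li (2026), he is Bayesian, but the policy generating the sample is exogenous. Here, both S's choice and R's inference are part of the equilibrium.

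Our construction borrows three ideas: quotas (Jackson and Sonnenschein, 2007; Chakraborty and Harbaugh, 2007), the secret-sharing scheme of Ito, Saito, and Nishizeki (1989), and the mass-shifting argument of Motzkin and Straus (1965). Encryption also has a long history in unmediated communication (e.g., Forges, 1990).

## 2. Equilibrium with a Hidden Experiment

The state space $\Theta$ and the action space $A$ are finite, with $|\Theta|\ge2$. The prior $\mu_0$ has full support, payoffs are $u_S,u_R\colon A\times\Theta\to\mathbb R$, and the message space $M$ is countably infinite. An *experiment* is a distribution $\psi\in\Delta(\Theta\times M)$ with marginal $\mu_0$.

After S chooses $\psi$, the draws $x_i=(\theta_i,m_i)$, for $i=1,\dots,n$, are taken independently from it. R observes $y=(x_1,\dots,x_{n-1},m_n)$ and chooses $a$. The players receive $u_S(a,\theta_n)$ and $u_R(a,\theta_n)$.

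**Definition 1.** An **equilibrium** consists of a distribution $\sigma$ over experiments, a strategy $y\mapsto\alpha(y)\in\Delta A$, and a belief map $y\mapsto\pi(y)\in\Delta\Theta$ such that:

1. $\sigma$ is concentrated on experiments that maximize S's expected payoff against $\alpha$;
2. for every $y$, the action $\alpha(y)$ is optimal for R at $\pi(y)$;
3. for every $y$ with positive probability under $\sigma$, the belief $\pi(y)$ is the conditional law of $\theta_n$.

**Remark 1.** The game can also be read as one with no commitment at all. A school sees the abilities of a continuum of students and then assigns grades as it likes. Each employer sees his applicant's grade and a random sample of $n-1$ other students' grades and abilities. An assignment of grades matters only through the joint distribution $\psi$ that it induces, so the school faces exactly the problem above.

An *outcome* is a distribution $\nu\in\Delta(\Theta\times A)$ with marginal $\mu_0$. It is *obedient* if each action $a$ that it uses is optimal for R at $\nu(\cdot\mid a)$.

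Following LRS, let $v(\mu)$ and $w(\mu)$ be S's highest and lowest expected payoffs from R's best responses to $\mu$. Let $\hat v$ and $\hat w$ be their concave envelopes. When the experiment is observed, S's equilibrium payoffs form the interval $[\hat w(\mu_0),\hat v(\mu_0)]$ (LRS, Proposition 0, which they credit to Wu).

Let $v_n$ be the supremum of S's equilibrium payoffs in our game. Babbling is always an equilibrium, and every equilibrium outcome is obedient. Hence $v(\mu_0)\le v_n\le\hat v(\mu_0)$. Our first result confirms that the upper bound cannot generally be approached without mixing.

**Proposition 1 (Bagwell's paradox).** *In the judge example, $\hat w(\mu_0)=\hat v(\mu_0)=1/4$. For every $n$, any equilibrium with degenerate $\sigma$ gives S at most $1/8$.*

## 3. Recovering the Commitment Value

We now ask which outcomes survive when S may randomize over experiments.

**Definition 2.** An action is **locally optimal** at $\mu$ if it is optimal for R at all beliefs near $\mu$. An outcome $\nu$ is **robustly obedient** if each action $a$ that it uses is locally optimal at $\nu(\cdot\mid a)$.

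We maintain the following assumption. Whatever the payoffs, it holds for every prior outside finitely many hyperplanes.

**Assumption 1.** Some action $a_0$ is locally optimal at $\mu_0$.

The *gain* from an outcome is S's payoff from it minus her payoff when R always plays $a_0$.

**Theorem 1 (The track record theorem).** *Let $\nu$ be a robustly obedient outcome with strictly positive gain. Then there are equilibria, one for each $n$, whose outcomes converge to $\nu$.*

The theorem places no restriction on S's preferences. To state its consequence for payoffs, call $u_R$ *generic* if each action that is optimal at some belief is uniquely optimal at some belief. In proving their Proposition 2, LRS show that this property holds on an open dense set of full measure.

**Corollary 1 (The commitment value).** *For any payoffs,*
$$\hat w(\mu_0)\le\liminf_n v_n\le\limsup_n v_n\le\hat v(\mu_0).$$
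*If $u_R$ is generic, every obedient outcome with strictly positive gain is a limit of equilibrium outcomes, and $v_n\to\hat v(\mu_0)$.*

Thus, whenever LRS find a unique payoff, that payoff is attainable in the limit without observability. Uniqueness itself is lost. Generically, every payoff between $v(\mu_0)$ and $\hat v(\mu_0)$ is a limit of equilibrium payoffs.

### 3.1. How the equilibrium works

The construction combines three devices.

*Decks.* A biased coin can never be exposed with certainty, but a stacked deck can. S therefore organizes her messages into many small decks of cards. Each deck has a *role*, which is the action it recommends. Each card is reserved for one state, in proportions that match the intended posterior. Any two cards of a deck reveal these reservations, which R can check against the recorded states. A single card reveals nothing about them. Because decks far outnumber cases, the live card is usually the only one R sees from its deck.

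*Locks.* S could still deal favorable cards more often, and R would never regard the resulting record as impossible. But uneven dealing produces more repetition, and hence fewer distinct cards. The dictionary that assigns roles to decks is secret-shared across the cards. Reading it requires nearly as many distinct cards as honest dealing supplies.

*Jokers.* S could abandon the dictionary and repeat a few cards until the record teaches R their meaning. She could then disclose just the states she likes. To block this deviation, a small share of her messages come from uninformative *joker* decks, each of which is dealt much more often than a regular deck. The list of jokers is also locked. While it stays locked, R attributes any repetition to a joker.

These devices make large deviations unprofitable, but Bagwell's problem concerns small ones too. To obtain an exact equilibrium, we fix R's strategy and study a global maximizer of S's payoff. We even let S choose the distribution of states. First- and second-order conditions show that the maximizer passes all of R's checks and overuses no regular card. We then adjust the jokers' states to restore the prior, shuffle the names of the cards, and verify that R's strategy is optimal after every observation.

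## 4. Records without States

Past states are often unavailable. An employer may know other applicants' grades without knowing their abilities. So suppose now that R observes only $y=(m_1,\dots,m_n)$.

**Theorem 2 (Messages alone).** *If $u_S$ is state independent, then Theorem 1 and Corollary 1 remain true when the record contains only messages.*

The proof uses a single lock. The new difficulty is that, if favorable cards are even slightly more likely, a card repeated many times looks favorable. We avoid this by adding a rare role at which R is exactly indifferent. He breaks the tie so as to offset S's gain from small distortions. S's best response is then uniform up to an exponentially small error, and repetition conveys almost nothing.

Some restriction on preferences is needed, for the reason Lin and Liu (2024) identify.

**Example 1.** R convicts or acquits, and strictly prefers acquittal at the prior and at all lower probabilities of guilt. S gains $d_\theta$ from conviction in state $\theta$, where $d_0>d_1>0$. Let $P_\theta$ be the conviction probability under an experiment she uses. She can swap the treatment of equal masses of the two states without changing the distribution of messages. Her gain from doing so is proportional to $(d_0-d_1)(P_1-P_0)$, so $P_1\le P_0$. Obedience then rules out conviction. With states on the record, Theorem 1 applies and she approaches her KG value.

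**Remark 2.** Our equilibria use finitely many messages, but the number is doubly exponential in $n$. We do not know whether a fixed finite message space suffices. Nor do the theorems cover infinite action spaces or records that report states with noise.

## Appendix A. Proofs

Throughout, $\|\cdot\|$ is the $\ell^1$ norm. From Section A.2 on, we replace S's payoff by $u(a,\theta)=u_S(a,\theta)-u_S(a_0,\theta)$, scaled so that $|u|\le1$. Asymptotic statements refer to $n\to\infty$ with all other constants fixed, and they hold uniformly over cards and draws.

"Concentration" refers to McDiarmid's (1989) inequality: if changing one of $n$ independent variables changes $f$ by at most $d$, then
$$\Pr(|f-\mathbb Ef|\ge t)\le2\exp\left(-2t^2/(nd^2)\right).$$

### A.1. Proofs for Section 2

*Proof of Proposition 1.* We have $v(\mu)\le2\mu$. Splitting the prior between $0$ and beliefs just above $1/2$ approaches this bound under any tie-breaking rule. So $\hat w(\mu_0)=\hat v(\mu_0)=1/4$.

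Suppose S uses a single experiment, and let $\mu_m$ be the posterior of message $m$ under it. After any on-path observation with live message $m$, R believes $\mu_m$. If some $\mu_m$ lies in $(2/5,1)$, then both states send $m$. Always sending $m$ therefore generates only on-path observations and earns at least $1/3>\hat v(\mu_0)$, contradicting equilibrium. So every $\mu_m$ lies in $[0,2/5]\cup\{1\}$, where $v(\mu)\le\mu$. Hence S earns at most $1/8$. ∎

### A.2. Common tools

Let $F$ be a symmetric function of $n$ independent draws from a distribution $\psi$ on a finite set $X$, and let $U(\psi)=\mathbb E_\psi F$. Write $h(x)$ for the expectation of $F$ when one draw is fixed at $x$. Write $H(x,x')$ for its expectation when two draws are fixed at $x$ and $x'$.

**Lemma 1.** *Suppose $\psi$ maximizes $U$ on $\Delta X$. Then $h\le U(\psi)$, with equality on $\operatorname{supp}\psi$. Moreover, all $x,x'\in\operatorname{supp}\psi$ satisfy $H(x,x)+H(x',x')\le2H(x,x')$.*

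*Proof.* The derivative of $U$ in the direction $\delta_x-\psi$ is $n[h(x)-U(\psi)]$, and $h$ averages to $U(\psi)$. For $x,x'$ in the support, both directions $\pm(\delta_x-\delta_{x'})$ are feasible. The second derivative along them is $n(n-1)[H(x,x)+H(x',x')-2H(x,x')]$. ∎

**Locks.** Take a finite set of cards and an upward-closed family $\Gamma$ of nonempty sets of cards. Take also a finite set of secrets, identified with a cyclic group. A *lock* has one *piece* $r_T$ in this group for each set of cards $T\notin\Gamma$. Its secret is $\sum_Tr_T$. Card $c$ *displays* every piece $r_T$ with $c\notin T$.

A set $B\in\Gamma$ displays every piece, and we say that it *opens* the lock. A set $B\notin\Gamma$ does not display $r_B$. So if the pieces are drawn uniformly subject to their sum, those displayed by such a $B$ are independent and uniform, whatever the secret.

A deviating sender may attach different values of a piece to different messages. Given her distribution, fix a most likely value of each piece, and call it *modal*. Any other value accounts for at most half of the probability that the piece is displayed. This gives the following fact.

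**Fact 1.** *Suppose a piece is displayed with probability at least $\delta$. Then a draw showing a nonmodal value of it is contradicted by one of $n-1$ further draws, except with probability at most $(1-\delta/2)^{n-1}$.*

For the next lemma, divide the cards into one or two classes $i$, each of size proportional to $n$. Let $\bar p$ be a distribution on cards such that $n\bar p_c$ is a constant in $(0,1]$ on each class. Let $W_i$ count the distinct class-$i$ cards in $n$ draws, and let $k_i$ be its mean under $\bar p$.

**Lemma 2.** *Let $p$ be a subprobability on cards, where the remaining mass yields no card. Suppose $K_i\ge k_i-n^{2/3}$ for each $i$, and $\Pr_p(W_i\ge K_i\text{ for all }i)$ is bounded away from zero. Then $\|p-\bar p\|\to0$ and $K_i\le k_i+O(n^{2/3})$.*

*Proof.* By concentration, $\mathbb E_pW_i\ge K_i-O(\sqrt n)$. This mean is the sum of $\varphi(p_c)$ over class $i$, where $\varphi(z)=1-(1-z)^n$. The function $\varphi$ is concave, its slope $\beta_i=\varphi'(\bar p_c)$ is of order $n$, and $-\varphi''$ is of order $n^2$ on $[0,\bar p_c]$. Hence, for some constant $\gamma>0$,
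$$\frac{\varphi(p_c)-\varphi(\bar p_c)}{\beta_i}\le p_c-\bar p_c-\gamma n\left[(\bar p_c-p_c)^+\right]^2.$$
Summing over cards gives
$$\sum_i\frac{K_i-k_i-O(\sqrt n)}{\beta_i}+\gamma n\sum_c\left[(\bar p_c-p_c)^+\right]^2\le0.$$
Each term of the first sum is at least $-O(n^{-1/3})$. So each is also at most $O(n^{-1/3})$, which bounds $K_i$. Likewise, the sum of squares is $O(n^{-4/3})$. By Cauchy–Schwarz, $\|p-\bar p\|\le2\sum_c(\bar p_c-p_c)^+=O(n^{-1/6})$. ∎

### A.3. Proofs for Section 3

Let $G>0$ be the gain from $\nu$, and let $A_+$ be the set of actions it uses. Fix any $\varepsilon\in(0,G/10]$ so small that $\mu_0(\theta)\ge5\varepsilon$ for all $\theta$, and $a_0$ is optimal at all beliefs within $4\varepsilon$ of $\mu_0$. For every large $n$, we construct an equilibrium whose outcome is within a constant multiple of $\varepsilon$ of $\nu$. Theorem 1 follows by letting $\varepsilon$ vanish slowly.

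#### The construction

For $a\in A_+$, choose positive rational weights $q_a$ summing to one, and rational full-support beliefs $\mu^a$ at which $a$ is locally optimal. Choose them so that $\tilde\nu(\theta,a)=q_a\mu^a(\theta)$ satisfies $\|\tilde\nu-\nu\|\le\varepsilon^2$. Let $\tilde\mu$ be the state marginal of $\tilde\nu$. Let $L\ge2$ be a common denominator of the $\mu^a(\theta)$. Finally, let $b$ be a common denominator of the $q_a$ with
$$b\ge324\,|\Theta|^L\varepsilon^{-5}.\tag{1}$$

There are $(b+3)n$ decks of $L$ cards each. A *joker set* $J$ is a set of $3n$ decks. The remaining decks and their cards are *regular*. A *dictionary* for $J$ assigns each role $a\in A_+$ to exactly $q_abn$ regular decks. Given $J$, the *nominal* probability of a card is
$$\bar p_c=\frac{1-\varepsilon}{bLn}\ \text{ if $c$ is regular},\qquad\bar p_c=\frac{\varepsilon}{3Ln}\ \text{ if $c$ is a joker}.$$

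Let $W$ and $W'$ count the distinct regular and joker cards drawn, and let $k$ and $k'$ be their nominal means. Set $K'=\lceil k'-n^{2/3}\rceil$. Below, we choose an integer $K\ge K_0:=\lceil k-n^{2/3}\rceil$. Note that $K_0\ge0.8n$ for large $n$. There are three kinds of lock.

- The *outer lock* is opened by any set of cards meeting at least $(1-\varepsilon)n$ decks. Its secret is a joker set.
- Each possible joker set $J$ has an *inner lock*. It is opened by any set that opens the outer lock and contains at least $K$ regular cards and $K'$ joker cards, as classified by $J$. Its secret is a dictionary for $J$.
- Each deck has a *deck lock*, defined on its own cards and opened by any two of them. Its secret is a *layout* in $\Theta^L$, which assigns a state to each card.

A *well-formed* message is a card together with values for the pieces it displays. We identify these finitely many messages with elements of $M$.

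A *script* for a deck with role $a$ specifies the pieces of its deck lock so that the layout has empirical distribution $\mu^a$. A draw from the deck *follows* the script if it displays those pieces and its state is the one the layout assigns to its card.

**R's strategy.** Fix a best response $a^*(\theta)$ to each state. R plays $a_0$ unless all of the following hold.

1. All $n$ messages are well formed, and they agree on the pieces of the outer and inner locks.
2. The outer lock opens, with secret $J$, and the live deck is not in $J$.
3. For each deck outside $J$, everything R has seen of it is consistent with a single script. This script must be for the role in the dictionary if $J$'s inner lock opens, and may be for any role otherwise.

Suppose these conditions hold. If the live deck also appears in the record, then all consistent scripts assign the live card the same state $\theta$, because either that card is recorded or the deck lock is open. R then plays $a^*(\theta)$. If the live deck does not appear in the record, R plays its role if $J$'s inner lock opens, and plays $a_0$ otherwise.

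**S's payoff.** Given $n$ draws, let $F$ be S's payoff averaged over the $n$ choices of which draw is live. Then $F$ is symmetric, $|F|\le1$, and $U(\psi)=\mathbb E_\psi F$ is S's expected payoff. We define $U$ on all of $\Delta(\Theta\times M)$, without imposing the marginal $\mu_0$. Ill-formed messages are interchangeable, so $U$ attains its maximum and Lemma 1 applies.

When the outer lock opens, at most $2\varepsilon n$ draws share a deck with another draw. Therefore,
$$|F|\le2\varepsilon\quad\text{unless the inner lock of the decoded joker set opens.}\tag{2}$$

Given a joker set $J$ and a dictionary $D$, let $O$ and $I\subseteq O$ be the events that the drawn cards open the outer lock and $J$'s inner lock. Writing $t_i$ for the deck of draw $i$, define
$$g=\frac1n\sum_{i:\ t_i\notin J,\ t_i\text{ drawn once}}u(D(t_i),\theta_i),\qquad\tilde g=\frac1n\sum_{i:\ t_i\notin J,\ t_i\text{ drawn repeatedly}}u(a^*(\theta_i),\theta_i).$$
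Changing one draw changes each of these by $O(1/n)$.

Call $\psi$ *honest* if two conditions hold. First, all draws in its support are well formed and show common values of the outer and inner pieces, which determine $J$ and $D$. Second, the draws from each regular deck $t$ follow one script for role $D(t)$. For honest $\psi$,
$$F=\mathbf1_O\,\tilde g+\mathbf1_I\,g.\tag{3}$$

Under nominal probabilities, a regular draw shares its deck with probability at most $1/b$, and a joker draw with probability at most $\varepsilon/3$. The expected number of draws that share a deck is thus below $\varepsilon n/2$. By concentration, $O$ fails with exponentially small probability. By coupling, this remains true for card probabilities within $o(1)$ of nominal, and also with two fewer draws.

For an honest $\psi$ with nominal probabilities, we also have
$$U_n^\circ:=\mathbb E(g+\tilde g)\ge(1-\varepsilon)(G-\varepsilon^2)-2/b\ge8\varepsilon.$$
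Let $V(K)$ be the highest payoff from an honest distribution when the threshold is $K$.

**Lemma 3.** *For large $n$, some $K\ge K_0$ satisfies $V(K)\ge U_n^\circ-o(1)$ and $V(K)-V(K+1)\ge n^{-4/5}$.*

*Proof.* At threshold $K_0$, nominal probabilities give $\Pr(I)\to1$. So $V(K_0)\ge U_n^\circ-o(1)$. At $K_1=\lceil k+n^{3/4}\rceil$, Lemma 2 forces $\Pr(I)\to0$ for any sequence of distributions. So $V(K_1)\le2\varepsilon+o(1)$ by (2).

Because $(K_1-K_0)n^{-4/5}\to0$, some step between $K_0$ and $K_1$ lowers $V$ by at least $n^{-4/5}$. Take the first such step. The earlier steps lower $V$ by at most $o(1)$ in total. ∎

Fix this $K$. Let $\psi$ maximize $U$ on $\Delta(\Theta\times M)$, and let $p$ be its card probabilities. For large $n$, we have $U(\psi)\ge7\varepsilon$.

#### The sender's best response

**Lemma 4.** *For large $n$, all draws in $\operatorname{supp}\psi$ are well formed and show only modal values of the outer and inner pieces. Relative to the resulting joker set, $\|p-\bar p\|\to0$.*

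*Proof.* The outer lock opens with probability at least $7\varepsilon$. We claim that each outer piece $r_T$ is displayed with probability at least $1/10$. The set $T$ meets fewer than $n$ decks. So if the claim failed, the expected number of decks drawn would be at most
$$n/10+n\left[1-(1-1/n)^n\right]<0.8n.$$
By concentration, the outer lock would then open with vanishing probability.

Let $J$ be the secret given by the modal outer pieces. By Fact 1, outside an event of probability $o(1)$, either $F=0$ or R decodes $J$. Then (2) gives $\Pr(I)\ge5\varepsilon-o(1)$, and Lemma 2 yields $\|p-\bar p\|\to0$.

Since $K,K'\le n$, any set of cards that fails to open the outer lock or some inner lock omits at least $2Ln$ cards. So every outer or inner piece is displayed with probability at least $2(1-\varepsilon)/b-o(1)\ge1/b$. By Fact 1, a draw $x$ showing a nonmodal value has $h(x)=o(1)$. An ill-formed draw has $h(x)=0$. Lemma 1 excludes both from the support. ∎

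From now on, $J$ and $D$ are the secrets given by the modal pieces, and $\bar g=\mathbb E_\psi g$.

**Lemma 5.** *For large $n$, the distribution $\psi$ is honest and $\bar g\ge4\varepsilon$. Moreover, $\Pr(I)\to1$.*

*Proof.* Say that two draws from the same regular deck $t$ *clash* if no script for role $D(t)$ is followed by both. We first show that a clash-free family of draws from one deck follows a single script.

Any one draw follows some script, because $\mu^{D(t)}$ has full support and one piece is undisplayed. Two different draws of the same card clash. This settles the case in which the family contains only one card. Otherwise, two draws of different cards determine all the pieces. Any third draw agrees with both on the pieces it displays. Together with one of them, it therefore determines the same script, and so it follows that script.

Let $N$ be the event that no two of the $n$ draws clash. On $I\cap N$, we have $F=g+\tilde g$ with $|\tilde g|\le2\varepsilon$. On $I\setminus N$, R's third check fails unless one of a given clashing pair is live, so $|F|\le2/n$. Off $I$, (2) applies. By concentration of $g$, all $x,x'\in\operatorname{supp}\psi$ therefore satisfy
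$$\begin{aligned}\big|h(x)-\bar g\Pr(I\cap N\mid x)\big|&\le2\varepsilon+o(1),\\ \big|H(x,x')-\bar g\Pr(I\cap N\mid x,x')\big|&\le2\varepsilon+o(1).\end{aligned}\tag{4}$$
Because $h(x)\ge7\varepsilon$, we get $\bar g\ge4\varepsilon$.

Next, we show that with $n-2$ draws, any given value of $W$ or of $W'$ has probability $o(1)$. Fix $j$, and condition on all but the last $j$ draws. Since $\|p-\bar p\|\to0$, the unseen regular cards have total probability in $[\varepsilon/2,1-\varepsilon/2]$, and so do the unseen jokers. The last $j$ cards are distinct with probability $1-o(1)$. The increment of each count is thus within $o(1)$ of a binomial law whose atoms are $O(j^{-1/2})$. Since $j$ is arbitrary, the claim follows.

Now fix the first draw at $x$, and replace the second draw by another copy of $x$. This creates no clash. It destroys $I$ only if the last $n-2$ draws fail to open the outer lock, or have $W\in\{K-2,K-1\}$, or have $W'\in\{K'-2,K'-1\}$. These events have probability $o(1)$. So (4) gives
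$$H(x,x)\ge h(x)-4\varepsilon-o(1)\ge3\varepsilon-o(1).$$
If $x$ and $x'$ clashed, (4) would give $H(x,x')\le2\varepsilon+o(1)$, contradicting Lemma 1. Hence the support is clash-free, and $\psi$ is honest.

Finally, coupling with nominal probabilities gives $\mathbb E_\psi(g+\tilde g)=U_n^\circ+o(1)$. By (3) and concentration,
$$U(\psi)=U_n^\circ-\bar g\,[1-\Pr(I)]+o(1).$$
Lemma 3 then implies $\Pr(I)\to1$. ∎

R must respond optimally even after very unlikely observations. For that purpose, we need a bound on each regular card.

**Lemma 6.** *For large $n$, every regular card has $p_c\le3/(bLn)$.*

*Proof.* Let $Z$ be the set of cards in $n-1$ independent draws. Let $E$ be the event that $Z$ contains exactly $K-1$ regular cards and at least $K'$ jokers.

We first bound $\Pr(E)$ from below. By Lemma 5, $U(\psi)=V(K)$. Using the same card probabilities at threshold $K+1$ loses at most $\Pr(W=K,\,W'\ge K')$. By Lemma 3, this probability is at least $n^{-4/5}$. On this event, at least $2K-n\ge n/2$ draws are *regular singletons*, meaning regular cards drawn exactly once. By exchangeability, the first draw is one with conditional probability at least $1/2$. Deleting it leaves the event $E$. So $\Pr(E)\ge n^{-4/5}/2$.

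Fix a script for every regular deck, consistent with $\psi$, and let $x_c$ be the scripted draw of regular card $c$. Except with exponentially small probability, $Z$ opens the outer lock. When it does, whether $Z\cup\{c\}$ opens the inner lock depends on $c$ only on $E$, where it opens if and only if $c\notin Z$.

The choice of $c$ changes $g$ and $\tilde g$ by $O(1/n)$. Also, $|g-\bar g|\le n^{-1/3}$ except with probability $o(1/n)$. Since $n\Pr(E)\to\infty$, (3) gives
$$h(x_c)=C_n+\Pr(E)\left[\bar g\Pr(c\notin Z\mid E)+o(1)\right],$$
where $C_n$ does not depend on $c$.

The average of $\Pr(c\in Z\mid E)$ over the $bLn$ regular cards is at most $1/(bL)$. If $p_c>0$, then $x_c$ maximizes $h$ by Lemma 1. Since $\bar g\ge4\varepsilon$, it follows that
$$\Pr(c\in Z\mid E)\le\frac1{bL}+o(1).\tag{5}$$

Let $Q$ be the probability that $n-2$ draws avoid $c$ and contain exactly $K-2$ distinct regular cards and at least $K'$ distinct jokers. Deleting a regular singleton, as above, shows that $\Pr(E,\,c\notin Z)\le2Q$. Counting the samples in which $c$ occurs exactly once shows that $\Pr(E,\,c\in Z)\ge(n-1)p_cQ$. With (5), these bounds give
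$$\frac{(n-1)p_c}{2}\le\frac1{bL-1}+o(1),$$
which proves the lemma. ∎

#### Completing the equilibrium

*Proof of Theorem 1.* We first restore the prior. By Lemmas 4 and 5, regular draws contribute $(1-\varepsilon)\tilde\mu+o(1)$ to the state marginal of $\psi$, and jokers have mass $\varepsilon+o(1)$. Give every joker card the same state distribution $\mu^J$, chosen to make the overall marginal equal to $\mu_0$. Then
$$\mu^J=\mu_0+\tfrac{1-\varepsilon}{\varepsilon}(\mu_0-\tilde\mu)+o(1).$$
For large $n$, this vector is within $\varepsilon$ of $\mu_0$, so it is a belief with all entries at least $\varepsilon$. By (3), the change does not affect $U$.

**S's strategy.** S relabels this experiment at random, as follows.

1. She permutes the names of the decks uniformly, and independently permutes the cards within each deck. Each card keeps its probability and its state or state distribution. Each deck keeps its role or joker status. This determines a new joker set, a new dictionary, and the layouts of the regular decks.
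2. She gives each joker deck an independent uniform layout in $\Theta^L$, unrelated to the states in which its cards are sent.
3. She draws the pieces of the outer lock, the true joker set's inner lock, and all deck locks, independently across locks and uniformly subject to their secrets. The pieces of all other inner locks are independent and uniform.

Every resulting experiment is honest, has marginal $\mu_0$, and earns $U(\psi)$ by (3). So each is optimal for S.

**R's incentives.** Every action in R's strategy is optimal at some belief, and we assign such a belief after each off-path observation. When a check fails, the prior will do.

Now fix an on-path observation. Call the deck that received a given name its *original*. Condition additionally on the originals and card permutations of all observed decks other than the live one. It suffices to show that R's action is optimal under each such conditioning, since his actual belief is an average of these conditional beliefs.

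The outer and inner pieces reveal $J$ if $O$ occurs, reveal $D$ if $I$ occurs, and reveal nothing else about the relabeling or the layouts. Call an original *eligible* if it is not already assigned and is consistent with what these secrets say about the live deck. Each eligible original extends to the same number of relabelings consistent with the revealed secrets. So its posterior weight is proportional to the likelihood of what R has seen from the live deck. There are five cases.

*(i) $O$ occurs and the live deck is a joker.* R believes $\mu^J$, so $a_0$ is optimal.

*(ii) $O$ occurs, and the live deck is regular and appears in the record.* R knows the live state $\theta$, so $a^*(\theta)$ is optimal.

*(iii) $I$ occurs, and the live deck has role $a$ and is not in the record.* Its deck lock reveals nothing, so R weights the cards of eligible originals in proportion to $p$. These originals have nominal mass at least $(1-\varepsilon)(q_a-1/b)$, and each has composition $\mu^a$. We may take $b$ large enough at the outset that $q_a>1/b$ for all $a$. Then R believes $\mu^a+o(1)$, and $a$ is optimal.

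*(iv) $I$ fails, the live deck is not in the record, and case (i) does not apply.* Again, R weights eligible cards in proportion to $p$. At most $n$ of the $bn$ regular originals are ineligible. So, conditional on a regular deck, his belief is within $2/b+o(1)$ of $\tilde\mu$. Conditional on a joker, it is $\mu^J$. Both beliefs are within $4\varepsilon$ of $\mu_0$, so $a_0$ is optimal.

*(v) $O$ fails, and the live deck accounts for $j\ge2$ of the draws.* Let $\kappa$ be the largest probability of the displayed deck pieces under any layout. There are at most $bn$ eligible regular originals. By Lemma 6, each has likelihood at most $\kappa\,[3/(bLn)]^j$.

Since $\|p-\bar p\|\to0$, only $o(n)$ joker decks contain a card with less than half its nominal probability. So at least $n$ eligible joker originals each have likelihood at least
$$\kappa\,|\Theta|^{-L}\left(\frac{\varepsilon}{6Ln}\right)^j\varepsilon^j,$$
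where the last factor bounds the probability of the recorded states. By (1), the odds that the live deck is regular are at most
$$b\,|\Theta|^L\left(\frac{18}{b\varepsilon^2}\right)^j\le\frac{324\,|\Theta|^L}{b\varepsilon^4}\le\varepsilon.$$
R's belief is thus within $2\varepsilon$ of $\mu^J$, and $a_0$ is optimal.

In every case, the optimal action is the one R's strategy prescribes. So we have an equilibrium.

**The outcome.** With probability at least $1-\varepsilon-1/b-o(1)$, case (iii) applies and R plays the live deck's role. The joint measure of state and role on regular draws is $(1-\varepsilon)\tilde\nu+o(1)$. Hence the outcome is within $2\varepsilon+2/b+\varepsilon^2+o(1)$ of $\nu$. ∎

*Proof of Corollary 1.* Fix $\delta\in(0,1)$ and a finite splitting $\mu_0=\sum_i\lambda_i\mu_i$ with $\sum_i\lambda_iw(\mu_i)>\hat w(\mu_0)-\delta$. The function $w$ is lower semicontinuous, and full-support beliefs with a locally optimal action are dense. So we can pick such beliefs $\mu_i'$ near $\mu_i$, with locally optimal actions $a_i$ and with $w(\mu_i')>w(\mu_i)-\delta$. Pick them so close that $a_0$ is locally optimal at the full-support belief
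$$\mu'=\frac1\delta\Big[\mu_0-(1-\delta)\sum_i\lambda_i\mu_i'\Big].$$

Recommend $a_i$ at $\mu_i'$ with weight $(1-\delta)\lambda_i$, and recommend $a_0$ at $\mu'$ with weight $\delta$. This outcome is robustly obedient, because the interior of each optimality region is convex. It pays at least $\hat w(\mu_0)-O(\delta)$. If its gain is positive, Theorem 1 applies. Otherwise, babbling pays at least as much. This proves the first claim.

Now let $u_R$ be generic. For each action $a$ that is ever optimal, pick a belief $\mu_a$ at which it is uniquely optimal. Let $\nu^\circ$ recommend each such $a$ at $\mu_a$ with a small weight, and recommend $a_0$ at the residual belief, which is near $\mu_0$. If $\nu$ is obedient and $t\in(0,1)$, every recommendation of $(1-t)\nu+t\nu^\circ$ is uniquely optimal, and hence locally optimal. If $\nu$ has positive gain, we can apply Theorem 1 and let $t\to0$. Finally, KG's optimal outcome either has positive gain or pays the same as babbling. In both cases, $v_n\to\hat v(\mu_0)$. ∎

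### A.4. Proofs for Section 4

*Proof of Theorem 2.* Write $u(a)$ for S's payoff. Let $\nu$ be robustly obedient with positive gain, with action marginal $\nu_A$ and support $A_+$. Mixing $\nu$ slightly with $\mu_0\otimes\nu_A$, we may assume that each $\mu^a=\nu(\cdot\mid a)$ has full support.

**Roles.** At some belief $\mu^*$, R has best responses $a^-$ and $a^+$ with $u(a^-)<u(a^+)$. Otherwise, $v=w$ would be both upper and lower semicontinuous. Having finite range, it would be constant, and no obedient outcome would have positive gain.

The roles are $A_+\cup\{*\}$. Fix $\bar a\in A_+$. For any role distribution near $(\nu_A,0)$, we can make the beliefs $\mu^r$ average to $\mu_0$ by slightly changing $\mu^{\bar a}$ alone, while keeping $\bar a$ optimal. Choose a rational full-support $q$ in the interior of this neighborhood, close enough to $(\nu_A,0)$ that
$$\bar G:=\sum_{a\in A_+}q_au(a)+q_*\,\frac{u(a^+)+u(a^-)}2>0.$$

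**The lock.** Let $b\ge4$ be a common denominator of $q$. There are $bn$ cards, and a dictionary gives role $r$ to exactly $q_rbn$ of them. A single lock, whose secret is a dictionary, is opened by any $K$ distinct cards. Well-formed messages are defined as before.

Let $K-2$ be the smallest number such that $n-2$ uniform draws contain exactly that many distinct cards with probability at least $n^{-2}$. By concentration, $K$ is within $O(\sqrt{n\log n})$ of the mean number of distinct cards in $n$ uniform draws. Such draws open the lock with probability at least $(1-1/n)(1-2/b)$. Indeed, the first $n-2$ draws contain at least $K-2$ distinct cards with probability at least $1-1/n$, and the last two are both new with conditional probability at least $1-2/b$.

**R's strategy.** R plays $a_0$ unless the messages are well formed, agree on all pieces, and open the lock. In that case, he plays the live card's role if it lies in $A_+$. If the role is $*$, he plays $a^+$ with probability $\rho$ and $a^-$ otherwise. Here, $\rho$ solves
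$$\sum_{a\in A_+}f_au(a)+f_*\left[\rho u(a^+)+(1-\rho)u(a^-)\right]=\bar G,$$
where $f$ is the empirical distribution of the $n$ roles. A solution in $[0,1]$ exists whenever $f$ is in a fixed neighborhood of $q$. Outside this neighborhood, set $\rho=0$.

**S's best response.** S's payoff depends only on her distribution of messages. Take a maximizer, with card probabilities $p$, and define $F$ as before. Dealing cards uniformly with fixed pieces earns at least $\bar G(1-2/b)-o(1)$. So the maximizer opens the lock with probability bounded away from zero, and by Lemma 2, $p$ is within $o(1)$ of uniform. Each piece is then displayed with probability at least $1/2$. By Fact 1 and Lemma 1, every message in the support is well formed and shows only modal values.

The dictionary is therefore fixed. By concentration, $f$ is near $q$ except with probability $O(e^{-\gamma n})$, for some $\gamma>0$. Let $Z$ be the set of cards in $n-1$ draws, and identify each card with its modal message. Then
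$$h(c)=\bar G\Pr\left(|Z\cup\{c\}|\ge K\right)+O(e^{-\gamma n}).$$

Suppose $p_c>p_{c'}$. Let $Q_i$ be the probability that $n-1-i$ draws avoid both cards and contain exactly $K-2$ distinct cards. The two cards have different effects only when $|Z|=K-1$ and $Z$ contains exactly one of them. So Lemma 1 gives
$$0\ge h(c')-h(c)=\bar G\sum_{i\ge1}\binom{n-1}{i}\left(p_c^i-p_{c'}^i\right)Q_i+O(e^{-\gamma n}).$$
All terms of the sum are nonnegative, so $(p_c-p_{c'})Q_1=O(e^{-\gamma n})$.

To bound $Q_1$, note that some $\ell=(1-o(1))bn$ cards, other than $c$ and $c'$, each have probability at least $(1-o(1))/(bn)$. Among sequences with exactly $K-2$ distinct cards, the fraction using only these cards is at least $[(\ell-n)/(bn-n)]^n=e^{-o(n)}$. By the choice of $K$, it follows that $Q_1\ge e^{-o(n)}n^{-2}$. Hence, for large $n$,
$$\max_c\left|p_c-\frac1{bn}\right|\le e^{-\gamma n/2}.\tag{6}$$

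**Completing the equilibrium.** The role probabilities under $p$ are $q+o(1)$. Give each card of role $r$ the state distribution $\mu^r$, adjusting $\mu^{\bar a}$ so that the marginal is $\mu_0$. Let S permute the names of the cards uniformly and draw the pieces uniformly subject to the resulting dictionary. Every such experiment is optimal for her.

When the lock opens on path, R's belief is exactly that of the live card's role, so his action is optimal. When it stays closed, the pieces are uninformative. By (6), every sequence of $n$ cards has likelihood $(1+o(1))(bn)^{-n}$ under every permutation. So R assigns the live card's role the distribution $q+o(1)$, and his belief is $\mu_0+o(1)$. Thus $a_0$ is optimal. Off path, we assign beliefs that support his prescribed actions.

The lock opens with probability at least $1-2/b-o(1)$, because S's payoff is $\bar G$ times this probability, up to $o(1)$. Taking $q$ close to $(\nu_A,0)$, then $b$ large, and then $n$ large brings the outcome arbitrarily close to $\nu$. The proof of Corollary 1 applies unchanged. ∎
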